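\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Local billiard characterization of spheres and cylinders]
{Local billiard characterization of spheres and cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bialy proved that a smooth closed hypersurface of positive curvature in $\mathbf{R}^d$, $d\ge3$, with the Gutkin property of equal angles is a round sphere. We show that this rigidity is local and needs neither convexity nor smoothness. In the spaces of constant curvature we classify the pairs of hypersurface germs which have the Gutkin property near a single chord. The angles at the two ends may differ, and the germs need only be Lipschitz graphs. They lie on parallel umbilic hypersurfaces or on one round cylinder. It follows that in $\mathbf{R}^d$, $\mathbf{H}^d$ and the open hemisphere, balls are the only Gutkin tables among all bounded $C^1$ domains and among all convex bodies.
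\end{abstract}

\maketitle

\section{\bf Introduction and main result}

Let $S\subset\mathbf{R}^d$ be a smooth closed hypersurface with positive principal curvatures, and let $0<\delta<\pi/2$. One says that $S$ has the Gutkin property if every chord meeting $S$ at the angle $\delta$ at one end does so at the other end as well. In the plane, non-circular examples exist exactly when $\tan(n\delta)=n\tan\delta$ for some integer $n\ge4$ \cite{Gu}; for curves on the sphere and in the hyperbolic plane see \cite{ASTW}. For $d\geq3$ Bialy proved that $S$ is a round sphere, first for $d=3$ in \cite{B0} and then in general in \cite{B1}. His proof uses smoothness, the sign of the curvature and, for $d>3$, the global geometry of bodies of constant width.

We show that the chords close to one chord already determine the shape of the hypersurface near its ends. Let $X$ be $\mathbf{R}^d$, $\mathbf{S}^d$ or $\mathbf{H}^d$, of curvature $\kappa=0,1,-1$. Fix a geodesic segment $[p_0,q_0]$, whose length is not a multiple of $\pi$ if $\kappa=1$. Let $S_1\ni p_0$ and $S_2\ni q_0$ be germs of hypersurfaces which, in local coordinates, are Lipschitz graphs in the direction of this segment. Transversal $C^1$ hypersurfaces are of this kind. So is the boundary of a convex body at the ends of any chord through its interior.

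A \emph{chord} is a segment $[p,q]$ close to $[p_0,q_0]$ with $p\in S_1$, $q\in S_2$. Its angles $\theta_1,\theta_2$ with the tangent hyperplanes are defined for almost all $(p,q)$. Given $\delta_1,\delta_2\in(0,\pi/2)$, we call $(S_1,S_2)$ a \emph{Gutkin pair} at $[p_0,q_0]$ if, for some $\varepsilon=\pm1$,
\begin{equation}\label{G}
\varepsilon(\theta_1-\delta_1)(\theta_2-\delta_2)\ge0\quad\text{for almost every chord},
\end{equation}
and if in every neighborhood of $[p_0,q_0]$ the function $\theta_1-\delta_1$ takes each sign on a set of positive measure. For $C^1$ hypersurfaces this just means that $\theta_1=\delta_1$ on $[p_0,q_0]$, and that $\theta_1=\delta_1$ implies $\theta_2=\delta_2$ for nearby chords (see Section \ref{chords}).

By a \emph{cylinder} we mean a tube of constant radius about a totally geodesic subspace of $X$ of dimension between $1$ and $d-2$.

\begin{theorem}\label{main}
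Let $d\ge3$. Then $(S_1,S_2)$ is a Gutkin pair at $[p_0,q_0]$ if and only if this chord has the angles $\delta_1,\delta_2$ and, near its ends, one of the following holds:

1. $S_1$ and $S_2$ lie on parallel, possibly equal, totally umbilic hypersurfaces. In $\mathbf{R}^d$ these are concentric spheres or parallel hyperplanes.

2. $S_1$ and $S_2$ lie on one and the same cylinder, and $\delta_1=\delta_2$.
\end{theorem}

The restrictions on the dimension, the angles and the length are necessary. For $d=2$ there are Gutkin's curves. Any two parallel hypersurfaces have common normals, which excludes $\delta_1=\delta_2=\pi/2$. In $\mathbf{S}^d$, a chord of length $\pi$ meets an arbitrary hypersurface and its antipodal image at equal angles.

A chord of a domain $\Omega$ is a geodesic segment with interior in $\Omega$ and ends on $\partial\Omega$. Theorem \ref{main} gives the following extension of the main theorem of \cite{B1}.

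\begin{theorem}\label{global}
Let $d\ge3$, $0<\delta<\pi/2$, and let $\Omega$ be a domain with compact closure in $\mathbf{R}^d$, in $\mathbf{H}^d$ or in an open hemisphere. Then $\Omega$ is a ball in each of the following cases:

(a) $\Omega$ is of class $C^1$, and every chord with the angle $\delta$ at one end has the angle $\delta$ at the other.

(b) $\Omega$ is convex, and $(\theta_1-\delta)(\theta_2-\delta)\ge0$ for almost every chord.

\noindent An unbounded domain in $\mathbf{R}^d$ which satisfies (a), and has at least one chord with the angle $\delta$, is congruent to $B^m\times\mathbf{R}^{d-m}$ for a ball $B^m$, $1\le m<d$.
\end{theorem}

The billiard map of a general convex body is defined almost everywhere, and (b) says that it preserves the set of lines with angle of incidence greater than $\delta$.

The closest local result is due to Boas \cite{Bo}, who characterized spheres and cylinders in $\mathbf{R}^d$ by the equality $\theta_1=\theta_2$ for \emph{all} chords; see \cite{AT} for an analogue for quadrics. Here a single value of the angle suffices. Another local rigidity phenomenon for $d\ge3$ is Berger's theorem that only quadrics have caustics \cite{Be}, extended to constant curvature by Glutsyuk \cite{Gl}.

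Our method is to fix one end of the chord and rotate the chord about the normal. Its length satisfies a differential equation and is also an algebraic function of the direction. The poles of this function force the classification. The same differential equation, used alternately at the two ends, shows that Lipschitz pairs are analytic. Section 2 contains notation and known facts, Section 3 the lemmas, and Sections 4 and 5 the proofs of the theorems.

\section{\bf Preliminaries and previous results}

\subsection{Chords and normals}\label{chords}
We represent $S_1,S_2$ by small connected pieces. A geodesic close to a chord meets $S_i$ once near the corresponding end, at a point which is a Lipschitz function of the geodesic. Let $v_1,v_2$ be the unit vectors at $p,q$ pointing into the chord. For fixed $p$, the map $q\mapsto v_1$ is bi-Lipschitz from $S_2$ onto an open subset of the unit sphere, uniformly in $p$. The same holds with the ends exchanged. Let $n_i$ be the unit normal to $S_i$ on the side of the chord, and put
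$$
s_i=\sin\delta_i,\quad c_i=\cos\delta_i,\quad A_i=\cot^2\delta_i,\qquad F_i=\ip{n_i}{v_i}-s_i .
$$
The sets $\{F_i=0\}$ have measure zero, so the definition of a Gutkin pair is symmetric. A chord with $F_1=F_2=0$ is a \emph{Gutkin chord}.

Suppose that the $S_i$ are $C^1$, that $F_1(p_0,q_0)=0$, and that $F_1=0$ implies $F_2=0$. Each $F_i$ is a coordinate in some topological chart of $S_1\times S_2$. By invariance of domain the two zero sets coincide near $(p_0,q_0)$. Their two sides then coincide up to order, which is (\ref{G}). The converse follows by continuity.

In general, let $N_i$ be the support of the image of the area measure under $p\mapsto(p,n_i(p))$. The inequality $\varepsilon F_1F_2\ge0$ extends by continuity to $N_1\times N_2$. We redefine $n_i$ on a null set so that it is an everywhere defined section of $N_i$. Then $\varepsilon F_1F_2\geq0$ for all chords. If $N_i$ has only one vector over a point, then $S_i$ is differentiable there, with this normal.

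A point of $S_i$ is \emph{regular} if $n_i$ is differentiable there in the graph coordinates. At a regular point $N_i$ has one vector, and we write $\nabla_\xi n_i=-s_iK_i\xi$. Thus $K_i$ is the shape operator divided by $s_i$. It is symmetric, because the linear part of a gradient field is curl free.

\subsection{Variation of a chord}
Let $l$ be the length of the chord, let $\sn l=l,\ \sin l,\ \sinh l$ according to $\kappa$, and set
$$
x=\frac{\sn' l}{\sn l},\quad y=\frac1{\sn l},\qquad\text{so that}\quad y^2=x^2+\kappa,\quad dx=-y^2dl .
$$
We identify the normal spaces along the chord with one space $V$ by parallel transport. In the standard linear models of $X$, a parallel normal field is a constant vector. If the ends move with velocities $\xi_1,\xi_2$, the first variation formula and the Jacobi equation give
\begin{equation}\label{var}
\begin{gathered}
dl=-\ip{v_1}{\xi_1}-\ip{v_2}{\xi_2},\\
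\nabla v_1=y\xi_2^\perp-x\xi_1^\perp,\qquad \nabla v_2=y\xi_1^\perp-x\xi_2^\perp,
\end{gathered}
\end{equation}
where $\perp$ denotes the projection to $V$. When $F_i=0$ we write
$$
v_i=s_in_i+c_iu_i,\qquad n_i=s_i(v_i+a_i),
$$
with a unit vector $u_i\perp n_i$ and with $a_i\in V$, $|a_i|^2=A_i$. Then
\begin{equation}\label{au}
\frac{c_i}{s_i^2}u_i=A_iv_i-a_i,\qquad
\ip{a_i}{\xi}=-\ip{v_i}{\xi}=-c_i\ip{u_i}{\xi}\quad\text{for }\xi\perp n_i .
\end{equation}

Suppose that $F_1=0$ and that $p$ is regular. We omit the index $1$ in $s,c,n,u,K$ and put
$$
k=\ip{Ku}{u},\quad \tau=Ku-ku,\quad w=-c(K-x)u,\quad W=w+\frac{c^2}{s}(k-x)n .
$$
So $W$ is the unique vector of $V$ whose projection to $T_pS_1$ is $w$. The analogous vectors at $q$ are $\tau_2,w_2,W_2$. By (\ref{var}),
\begin{equation}\label{dF}
dF_1=s\big(\ip{w}{\xi_1}+y\ip{a_1}{\xi_2}\big),
\end{equation}
and symmetrically for $F_2$.

Following \cite{B0}, we shall slide the chord along a geodesic of $S_1$. In this \emph{geodesic shift}, $p$ has velocity $\xi_1=(c/s^2)u$, the vector $\nabla u$ is normal to $S_1$, and $F_1$ remains zero. Then $\nabla v_1=-cKu+(c^2/s)kn=W+xa_1$. Hence (\ref{var}) and (\ref{au}) give
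\begin{equation}\label{shift}
\xi_1^\perp=-a_1,\qquad y\xi_2^\perp=W .
\end{equation}

\subsection{Umbilic hypersurfaces and cylinders}\label{models}
We need a classical theorem of Levi-Civita, Segre and Cartan; see \cite[Chapter 3]{CR}.

\begin{theorem}\label{iso}
A connected hypersurface of $X$ with exactly two distinct principal curvatures, both constant, is an open part of a cylinder.
\end{theorem}

Let us check that the pairs in Theorem \ref{main} are Gutkin pairs. In the first case, the isometries preserving both hypersurfaces act transitively on the vectors $v_1$ with $F_1=0$. So $\theta_2$ is constant on the corresponding chords. A cylinder is a level set of $g(z)=|Pz|^2$, where $P$ is an orthogonal projection in the linear model, and $|\operatorname{grad}g|$ is constant on it. Along a geodesic $\ddot g+4\kappa g$ is constant, so $\dot g^2$ is a function of $g$. Hence $\theta_1=\theta_2$ for all chords of a cylinder.

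\section{\bf Some lemmas}

In this section $d\geq3$ and $(S_1,S_2)$ is a Gutkin pair.

\begin{lemma}\label{first}
Let $p$ be regular, $F_1(p,q)=0$ and $w\ne0$.

1. $S_2$ is differentiable at $q$, $F_2(p,q)=0$ and $W=\lambda ya_2$, where $\lambda$ has the sign $\varepsilon$ and
\begin{equation}\label{lam}
A_2\lambda^2(x^2+\kappa)=A_1(k-x)^2+c^2|\tau|^2 .
\end{equation}

2. If $p$ is fixed and $u$ varies, then $x$ is an analytic function of $u$, and
\begin{equation}\label{ode}
2\lambda\,dx=c^2\,dk .
\end{equation}
The point $q$ describes an analytic submanifold $L\subset S_2$ of dimension $d-2$, along which $n_2$ is analytic, and $T_qL=\{\xi\in T_qS_2:\ip{a_1}{\xi}=0\}$.

3. If $q$ is regular too, then the assumption $w\neq0$ holds automatically, and $\lambda W_2=ya_1$. In particular $w_2\ne0$.

4. If $S_1$ is analytic near $p$, then $S_2$ is analytic near $q$. Its germ is determined by the germ of $S_1$, the chord, and $\delta_1,\delta_2,\varepsilon$.
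\end{lemma}

\begin{proof}
1. Form $F_2(\cdot,q)$ with any vector of $N_2$ over $q$. By (\ref{dF}), $F_1(\cdot,q)$ changes sign at $p$, so $F_2(p,q)=0$. The differentials of these two functions on $T_pS_1$ are $s\ip{w}{\cdot}$ and $s_2y\ip{a_2}{\cdot}$. They are nonzero, and $\varepsilon$ times their product is nonnegative. So they are proportional with a factor of sign $\varepsilon$. This gives $W=\lambda ya_2$, and taking norms gives (\ref{lam}). These equations determine $a_2$, so $N_2$ has one vector over $q$.

2. The condition $w\ne0$ is open in $u$, so $l(u)$ is differentiable by part 1. From (\ref{var}) and (\ref{au}) we get $y\xi_2^\perp=c\,du$ and
$$
dl=\ip{a_2}{\xi_2}=\frac{c\ip{w}{du}}{\lambda y^2}=-\frac{c^2dk}{2\lambda y^2}.
$$
This gives (\ref{ode}) and $T_qL$. By (\ref{lam}), $\lambda$ is analytic in $(u,x)$, so solutions of (\ref{ode}) are analytic.

3. Since $a_1\neq0$, the function $F_1(p,\cdot)$ changes sign at $q$, and so $F_2=0$. The full differentials $dF_1,dF_2$ are nonzero, hence proportional as above. Both claims follow from (\ref{dF}).

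4. Since $w\neq0$, the equation $F_1(p',q')=0$ has a solution $p'\in S_1$ depending analytically on the point $q'\in X$ near $q$. Part 1 then gives an analytic field of hyperplanes near $q$, depending only on the listed data, which is tangent to $S_2$. An integral hypersurface of such a field is analytic and is determined by one of its points.
\end{proof}

\begin{lemma}\label{rank}
In the situation of Lemma \ref{first}(2), with $L$ connected, the following hold.

1. There is no open set of vectors $u$ on which $\ip{w}{u}=0$, and none on which the direction of $w$ is constant.

2. Let $\Psi:L\times B^{d-2}\to X$ be analytic, with values in $S_1$. Suppose that $\Psi(q,0)=p$ and that the differential of $\Psi(q,\cdot)$ at $0$ has image $w^\perp\subset T_pS_1$, for all $q\in L$. Then $\Psi$ has rank $d-1$ on a dense open set.
\end{lemma}

\begin{proof}
1. If $K$ is scalar, then $w$ is a nonzero multiple of $u$ and the claims are clear. Otherwise we restrict to a generic great circle, with angle parameter $\phi$, on which $k$ is not constant. By (\ref{ode}), $x$ is not constant on it either.

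If $\ip{w}{u}=0$, then $x=k$ and $\lambda=c^2/2$. Now (\ref{lam}) reads
$$
A_2c^2(k^2+\kappa)/4+k^2=|Ku|^2 .
$$
The left side is a trigonometric polynomial of degree $4$ and the right side has degree at most $2$, a contradiction.

If $w$ is orthogonal to a fixed $\xi\neq0$, then $x=\ip{K\xi}{u}/\ip{\xi}{u}$. With a suitable origin of $\phi$, this is $a+b\tan\phi$, $b\ne0$. By (\ref{lam}) and (\ref{ode}),
$$
4\big(A_1(k-x)^2+c^2|\tau|^2\big)\dot x^2=A_2c^4(x^2+\kappa)\dot k^2 .
$$
Continue this identity analytically to $\phi=\pi/2$. There the left side has a pole of order $6$ and the right side one of order at most $2$, again a contradiction.

2. The rank is never $d$. If it were at most $d-2$ everywhere, then by the constant rank theorem $\Psi$ would map a neighborhood of $(q,0)$ onto a single submanifold of dimension $d-2$. Its tangent space at $p$ would equal $w^\perp$ for all nearby points of $L$, contrary to part 1. Density follows from analyticity.
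\end{proof}

The next three lemmas concern a Gutkin chord near whose ends $S_1$ and $S_2$ are analytic. Lemma \ref{first} applies at both ends. Together with (\ref{au}) it shows that
\begin{equation}\label{tt}
\tau=0\iff a_1\parallel a_2\iff\tau_2=0 .
\end{equation}
Let $C(\xi,\eta,\zeta)=\ip{(\nabla_\xi K)\eta}{\zeta}$. This form is symmetric by the Codazzi equation. The following identity is an explicit counterpart of Bialy's differential equation for the torsion of a geodesic \cite{B0}.

\begin{lemma}\label{cubic}
For every $\xi\in T_pS_1$ orthogonal to $w$,
\begin{equation}\label{C}
\frac{c}{s^2}\,C(u,u,\xi)=(x^2+\kappa)(A_1-2A_2\lambda+A_2\lambda^2)\ip{u}{\xi}.
\end{equation}
\end{lemma}

\begin{proof}
Perform the geodesic shift, transport $\xi$ parallel in $S_1$, and differentiate the identity $\ip{w}{\xi}=\lambda y\ip{a_2}{\xi}$ at the initial moment. At that moment $\ip{a_2}{\xi}=0$ and $\ip{Ku}{\xi}=x\ip{u}{\xi}$.

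By (\ref{shift}), $\xi_2^\perp=\lambda a_2$, so $\xi_2=-\lambda(c_2/s_2^2)u_2$ and
\begin{equation}\label{ldot}
\dot l=\lambda A_2-A_1 .
\end{equation}
Therefore
\begin{equation}\label{left}
\ip{w}{\xi}^{\textstyle\cdot}=-\frac{c^2}{s^2}C(u,u,\xi)+cy^2(A_1-\lambda A_2)\ip{u}{\xi}.
\end{equation}
Next we compute at $q$ modulo the plane spanned by $v_2,a_2$, which contains $n_2$ and $u_2$. Using $\lambda W_2=ya_1$, we get
$$
\nabla a_2=-K_2\xi_2-\nabla v_2\equiv-\frac{\lambda}{s_2^2}w_2+ya_1\equiv-A_2ya_1 .
$$
The linear model shows that the $V$-component of $\nabla a_2$ is the same at both ends. At $p$, its component along $v_1$ is $-\ip{a_2}{\nabla v_1}=-\lambda yA_2-x\ip{a_1}{a_2}$. Hence, by (\ref{au}),
$$
\ip{\nabla a_2}{\xi}=c\big(A_2y-\lambda yA_2-x\ip{a_1}{a_2}\big)\ip{u}{\xi}.
$$
Finally $\nabla\xi=(c/s)x\ip{u}{\xi}n$, so $\ip{a_2}{\nabla\xi}=cx\ip{a_1}{a_2}\ip{u}{\xi}$. Thus (\ref{left}) equals $cy^2A_2\lambda(1-\lambda)\ip{u}{\xi}$, which is (\ref{C}).
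\end{proof}

\begin{lemma}\label{alg}
Suppose that $\tau\ne0$. Then $\delta_1=\delta_2$. The plane spanned by $u,Ku$ is invariant under $K$, and the eigenvalues $\alpha\neq\beta$ of $K$ on it satisfy
\begin{equation}\label{x}
s^2\alpha\beta=-\kappa,\qquad 2x=c^2k+s^2(\alpha+\beta).
\end{equation}
Moreover, $C(u,u,u)=0$.
\end{lemma}

\begin{proof}
Fix $p$. The gradient of $k$ on the unit sphere is $2\tau\ne0$. By (\ref{ode}), $x$ and $\lambda$ are locally functions of $k$. By (\ref{lam}), so is $|Ku|^2=k^2+|\tau|^2$. Comparing gradients, we find that $K^2u$ lies in the span of $u,Ku$.

We restrict $u$ to the unit circle of this plane, with angle parameter $\phi$, and regard $\tau=\dot k/2$ as a scalar. Then $\tau^2=-(k-\alpha)(k-\beta)$. The functions $k$ and $f=C(u,u,u)$ are trigonometric polynomials, of degree $2$ and at most $3$ respectively. Taking $\xi=\tau u-(k-x)\dot u$ in (\ref{C}) gives
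\begin{equation}\label{Cf}
(x^2+\kappa)(A_1-2A_2\lambda+A_2\lambda^2)=\frac{c}{s^2}\Big(f-\frac23(k-x)\frac{df}{dk}\Big).
\end{equation}

By (\ref{lam}) and (\ref{Cf}), $2A_2\lambda(x^2+\kappa)=P(x)$ for a polynomial $P$ over the field $\mathbf{C}(e^{i\phi})$. So
$$
P(x)^2=4A_2(x^2+\kappa)\big(A_1(k-x)^2+c^2\tau^2\big).
$$
As a polynomial in $x$, the right side has the simple roots $k\pm is\tau$, so it is not a square. The equation is therefore nontrivial, and $x$ is algebraic over $\mathbf{C}(e^{i\phi})$. Thus $e^{i\phi},x,\lambda$ extend to meromorphic functions on a compact connected Riemann surface. On it (\ref{lam}), (\ref{ode}) and (\ref{Cf}) hold, with $\tau^2$ in place of $|\tau|^2$.

The function $x$ has no pole where $k$ is finite. Indeed, at such a pole (\ref{lam}) would give $\lambda^2=A_1/A_2$, and $dx$ would be holomorphic by (\ref{ode}).

Now consider any pole of $k$. There $\tau^2\sim-k^2$, $f=O(|k|^{3/2})$ and $df/dk=O(|k|^{1/2})$. Let
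$$
\gamma=\lim\frac xk=\lim\frac{dx}{dk}=\lim\frac{c^2}{2\lambda}\in\mathbf{C}\cup\{\infty\}.
$$
If $\gamma=\infty$, then $\lambda\to0$, whereas (\ref{lam}) gives $\lambda^2\to A_1/A_2$. So $\gamma$ is finite, and the right side of (\ref{Cf}) is $O(|k|^{3/2})$. If $\gamma=0$, then $\lambda\to\infty$, and by (\ref{lam}) the left side of (\ref{Cf}) is asymptotic to $(A_1-c^2)k^2$. This is impossible, since $A_1>c^2$. Hence $\lambda$ has a finite limit $\lambda_0\neq0$. The leading terms of (\ref{ode}), (\ref{Cf}) and (\ref{lam}) give
$$
c^2=2\gamma\lambda_0,\qquad A_1=A_2\lambda_0(2-\lambda_0),\qquad A_2\lambda_0^2\gamma^2=A_1(\gamma^2-2\gamma+c^2).
$$
Substituting the first two relations in the third, we obtain
$$
(\lambda_0-1)(\gamma+\lambda_0-2)=0 .
$$
So $A_1=A_2$ or $A_1=A_2c^2/2$. In both cases $A_1\le A_2$. By (\ref{tt}) the same argument applies at the other end of the chord. Therefore $A_1=A_2$, and at every pole of $k$ we have $\lambda_0=1$, $\gamma=c^2/2$.

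Put $\psi=2x-c^2k-s^2(\alpha+\beta)$ and $b=\kappa+s^2\alpha\beta$. Then (\ref{lam}) and (\ref{ode}) become
$$
(1-\lambda^2)(x^2+\kappa)=k\psi+b,\qquad
\frac{d\psi}{dk}=\frac{c^2(1-\lambda)}{\lambda}=\frac{c^2(k\psi+b)}{\lambda(1+\lambda)(x^2+\kappa)} .
$$
Suppose that $\psi$ does not vanish at some pole of $k$. Then $(k/\psi)\,d\psi/dk\to2/c^2$ there, so $|\psi|$ grows like $|k|^{2/c^2}$. This contradicts $\psi=o(k)$. Thus $\psi$ vanishes at the poles of $k$ and has no poles at all. Hence $\psi\equiv0$, $\lambda\equiv1$ and $b=0$, which proves (\ref{x}).

Now (\ref{Cf}) reads $3f=2(k-x)\,df/dk$. If $f\not\equiv0$, then at a pole of $k$ the function $|f|$ grows like $|k|^{3/(2-c^2)}$. This contradicts $f=O(|k|^{3/2})$.
\end{proof}

\begin{lemma}\label{analytic}
If $S_1,S_2$ are analytic near the ends of a Gutkin chord, then one of the two alternatives of Theorem \ref{main} holds there. The principal curvatures are bounded in terms of $\delta_1,\delta_2$ and an upper bound for $|x|$.
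\end{lemma}

\begin{proof}
There are two cases.

\underline{Case 1}. Suppose that $\tau\ne0$ for some nearby Gutkin chord $[p,q]$. Lemma \ref{alg} applies to an open set of pairs $(p,u)$. So $K$ has exactly two eigenvalues and $C=0$ near $p$. By Theorem \ref{iso}, $S_1$ lies on a cylinder $Q$.

In the linear model, write points of $X$ as $z_0p+z_1n+z'$, where $z'\in T_pS_1$ and $z_0^2+\kappa(z_1^2+|z'|^2)=1$; for $\kappa=0$ take $z_0=1$. Let $|\alpha|\ge|\beta|$, and let $z_\alpha$ be the component of $z'$ in the $\alpha$-eigenspace. The equation of $Q$ is $(z_0-s\alpha z_1)^2+(s^2\alpha^2+\kappa)|z_\alpha|^2=1$. Since $\kappa=-s^2\alpha\beta$, it is equivalent to
$$
s\ip{Kz'}{z'}+s(\alpha+\beta)z_1^2=2z_0z_1 .
$$
The point $q$ has $(z_0,z_1,z')=(x,s,cu)/y$, so $q\in Q$ by (\ref{x}). As $w\neq0$, the ends of nearby Gutkin chords fill an open subset of $S_2$. Hence $S_2\subset Q$. By (\ref{x}), $|\beta|\le1/s$ and $s^2|\alpha|\le2|x|+|\beta|$.

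\underline{Case 2}. Suppose that $\tau=0$ for all nearby Gutkin chords. By (\ref{tt}) both hypersurfaces are totally umbilic. By (\ref{ode}), the length of a Gutkin chord depends on $p$ only, and also on $q$ only. Its differential at $p$ therefore vanishes on $w^\perp=u^\perp$ for an open set of $u$. So $l$ is constant.

The isometries preserving the cooriented umbilic hypersurface $Q\supset S_1$ are transitive on its unit tangent vectors. Hence $S_2$ is at a constant signed distance from $Q$. Finally, (\ref{ldot}) gives $\lambda=A_1/A_2$, and (\ref{lam}) gives $(k-x)^2=y^2A_1/A_2$. This bounds the curvature of $S_1$, and by symmetry that of $S_2$.
\end{proof}

We return to Lipschitz pairs. Call $p\in S_1$ \emph{active} if $F_1(p,q)=0$ for some $q\in S_2$, and similarly for points of $S_2$. We use Stepanov's theorem \cite[3.1.9]{F}: a map $h$ is differentiable at almost every point $p$ at which $|h(p')-h(p)|=O(|p'-p|)$.

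\begin{lemma}\label{ae}
Almost every active point is regular.
\end{lemma}

\begin{proof}
Consider the pairs $(q,u_2)$ whose ray, in the direction $s_2n_2+c_2u_2$, gives a chord. Let $\nu$ be the image on $S_1$ of the product of area and spherical measure under the map to the other end. It is a finite measure. So for almost every $p$ we have $\nu(B(p,r))=O(r^{d-1})$ as $r\to0$. Fix an active point $p$ with this property.

If $|F_2(p,q)|\le r$, then $v_2$ is within $O(r)$ of the sphere $\{\ip{n_2}{\cdot}=s_2\}$. So there is a ball of radius $r$ of vectors $u_2$ whose chords end within $O(r)$ of $p$, uniformly in $q$. Such a ball has measure comparable to $r^{d-2}$. Consequently
$$
\operatorname{area}\{q:|F_2(p,q)|\le r\}=O(r).
$$

Let $p'\in S_1$ be at distance $r$ from $p$, and let $n'$ be $n_1(p')$ transported to $p$. The function $F_2$ is Lipschitz in $p$. So for $q$ outside a set of area $O(r)$, the numbers $F_2(p,q)$ and $F_2(p',q)$ have the same strict sign, and then $F_1(p,q)F_1(p',q)\ge0$. Also $F_1(p',q)=\ip{n'}{v_1(p,q)}-s+O(r)$.

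Since $p$ is active, the directions $v_1(p,q)$ cover a small spherical ball $U$ centered on $\Sigma=\{v:\ip{n}{v}=s\}$. We have shown that the caps $\{\ip{n}{v}>s\}$ and $\{\ip{n'}{v}>s\}$ differ inside $U$ by a set of measure $m(n')=O(r)$.

The function $m$ is continuous, and positive for $n'\ne n$. As $n'\to n$,
$$
m(n')=\frac1c\int_{U\cap\Sigma}|\ip{n'-n}{v}|\,dv+o(|n'-n|).
$$
Because $d\ge3$, the set $U\cap\Sigma$ spans $T_pX$, and the integral is a norm of $n'-n$. So $m(n')\ge\mathrm{const}\,|n'-n|$ for all unit vectors $n'$. Thus $|n'-n|=O(r)$, and Stepanov's theorem applies.
\end{proof}

Below, the pairs $(p,u)$ are parametrized by $S_1\times\mathbf{S}^{d-2}$, using a frame of $n^\perp$ which depends smoothly on $(p,n)$. Let $R$ be the set of pairs for which $p$ is regular, the ray in the direction $sn+cu$ gives a chord, and $w\ne0$.

\begin{lemma}\label{R}
If the active points of $S_1$ have positive measure, then so does $R$.
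\end{lemma}

\begin{proof}
Suppose not. Choose a regular active point $p_*$ and a vector $u_*$ giving a chord. As $n_1$ is continuous at $p_*$, all pairs $(p,u)$ near $(p_*,u_*)$ give chords. For almost every such $p$ we have $w=0$ for all $u$ near $u_*$. Then $K$ is scalar, equal to $x$, and $l$ does not depend on $u$.

The length $l$ is a Lipschitz function of $(p,n,u)$. So it is independent of $u$ at all nearby points of $N_1$, and we may write $l=l(p)$. By Stepanov's theorem, $l$ is differentiable at almost every regular point near $p_*$. Choose one at which also $w\equiv0$, and perform the geodesic shift to first order. By (\ref{shift}), $\xi_2^\perp=0$. Since $S_2$ is a Lipschitz graph in the direction of the chord, $\xi_2=0$. Now (\ref{var}) gives $d_pl(u)=-c$ for all unit vectors $u$ near $u_*$. This is impossible for a linear form on a space of dimension $d-1\ge2$.
\end{proof}

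\begin{lemma}\label{dense}
Arbitrarily close to $[p_0,q_0]$ there are Gutkin chords near whose ends $S_1$ and $S_2$ are analytic.
\end{lemma}

\begin{proof}
The pieces $S_i$ may be taken arbitrarily small, so it suffices to find one such chord. If almost all points of both pieces were inactive, the sign of $F_1$ would be, almost everywhere, a function of $p$ alone and also of $q$ alone. It would be constant, contrary to the definition of a Gutkin pair. By symmetry and Lemma \ref{R}, we may assume that $R$ has positive measure.

By Lemma \ref{first}, the map $(p,u)\mapsto q$ is differentiable at each point of $R$. Its differential is onto. Indeed, variations of $u$ give $T_qL$, and by (\ref{dF}) a variation with $\ip{w}{\xi_1}\ne0$ gives $\ip{a_1}{\xi_2}\neq0$. The set $R$ is a countable union of sets on which this map is Lipschitz. So, by the coarea formula, null sets have null preimages in $R$ \cite[3.1.8, 3.2.11]{F}. The points $q$ so obtained are active. By Lemma \ref{ae} and Fubini's theorem, we can fix a regular point $p$ and a manifold $L$ as in Lemma \ref{first}(2), almost all of whose points are regular.

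By Lemma \ref{rank} we can shrink $L$ so that $\ip{w}{u}\ne0$ on it. This means that $\ip{a_1}{a_2}\ne0$, that is, $u_2\notin T_qL$. At a regular point $q\in L$, the operator $K_2$ is determined on $T_qL$ by the derivative of $n_2$ along $L$. It is determined on $u_2$ by $\lambda W_2=ya_1$. So $K_2$ agrees almost everywhere on $L$ with an analytic field of operators, for which $w_2\ne0$.

With this field, write equations (\ref{lam}) and (\ref{ode}) for the chords issuing from $q\in L$. Integrate along great circles, starting from the chord $[p,q]$. After shrinking $L$, the ends of the resulting segments give an analytic map $\Psi:L\times B^{d-2}\to X$ with $\Psi(q,0)=p$. For regular $q$, Lemma \ref{first} with the ends exchanged shows that these segments are Gutkin chords, and that $\Psi(q,\cdot)$ has tangent space $w^\perp$ at $p$. By continuity, $\Psi$ satisfies the hypotheses of Lemma \ref{rank}(2).

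Hence $\Psi$ has rank $d-1$ at some $(q,t)$ with $q$ regular. By invariance of domain, $S_1$ is analytic near $\Psi(q,t)$. By parts 3 and 4 of Lemma \ref{first}, $S_2$ is analytic near $q$.
\end{proof}

\section{\bf Proof of Theorem \ref{main}}

One implication was checked in Section \ref{models}. For the other, by Lemma \ref{analytic} it is enough to show that a Gutkin pair is analytic near $p_0$ and $q_0$.

Lemmas \ref{dense} and \ref{analytic} give Gutkin chords $[p_j,q_j]\to[p_0,q_0]$ near whose ends $S_1,S_2$ coincide with umbilic hypersurfaces or cylinders $Q_1^j,Q_2^j$. These have parallel second fundamental forms and uniformly bounded curvatures. So a subsequence converges smoothly, in fixed small neighborhoods of $p_0$ and $q_0$, to hypersurfaces $Q_1,Q_2$. The limits are again umbilic hypersurfaces or cylinders, and so are analytic.

The neighborhoods can be chosen so that the chords of $(Q_1^j,Q_2^j)$ with $F_1=0$ form a connected analytic manifold. Then $F_2=0$ on all of it. The function $\lambda$ never vanishes, so it has the sign $\varepsilon$ throughout. Passing to the limit, $(Q_1,Q_2)$ is a Gutkin pair at $[p_0,q_0]$ with the same $\delta_1,\delta_2,\varepsilon$.

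Call a Gutkin chord of one of these analytic pairs \emph{shared} if the pair coincides with $(S_1,S_2)$ near both of its ends. By Lemma \ref{first}(4), it suffices that the hypersurfaces coincide near one end and that the other end lies on the corresponding $S_i$. Therefore a shared chord remains shared when it moves continuously through Gutkin chords with one end fixed. Indeed, along such a motion the property is open by definition, and closed by this criterion.

Let $L\subset Q_2$ be a small piece, near $q_0$, of the set of ends of the Gutkin chords of $(Q_1,Q_2)$ issuing from $p_0$. For $q\in L$, let $\Psi(q,\cdot)$ parametrize the ends near $p_0$ of the Gutkin chords issuing from $q$. The same construction for $(Q_1^j,Q_2^j)$, started at $[p_j,q_j]$, produces only shared chords. In the limit, $L\subset S_2$ and $\Psi$ takes values in $S_1$.

By Lemma \ref{rank}, the image of $\Psi$ contains a neighborhood in $Q_1$ of some point $p'=\Psi(q,t)$. So $S_1=Q_1$ near $p'$, and $[p',q]$ is shared. Move $p'$ back to $p_0$, and then $q$ back to $q_0$. It follows that $[p_0,q_0]$ is shared, and so $S_1,S_2$ are analytic near its ends. \qed

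\section{\bf Proof of Theorem \ref{global}}

First, $\partial\Omega$ forms a Gutkin pair with $\delta_1=\delta_2=\delta$ at some chord. In case (a) any chord with the angle $\delta$ will do. In case (b) the space of oriented chords is connected, and $\theta_1-\delta$ is almost everywhere nonzero and takes each sign on a set of positive measure. So it does this in every neighborhood of some chord.

Let $Q_1,Q_2$ be the complete hypersurfaces given by Theorem \ref{main}, cooriented by $n_1,n_2$. A \emph{model chord} is a segment leaving $Q_1$ at the angle $\delta$, with the length found in Lemma \ref{analytic}. This length is constant in the umbilic case, and is given by (\ref{x}) for a cylinder; on the sphere it is less than $\pi$. We call a model chord shared if it is a chord of $\Omega$ and $\partial\Omega$ coincides with $Q_1,Q_2$ near its ends.

We claim that all rays with the angle $\delta$ from an end $p$ of a shared chord give shared chords. The rays that do so form an open set. The lengths of their chords are bounded: either $\Omega$ is bounded, or $l$ is constant, or $\kappa=\beta=0$ and $2x\ge s^2\alpha>0$. A limit of these chords is again a chord of $\Omega$. In case (b) this holds because it enters the interior at $p$. In case (a) it meets the first boundary point at the angle $\delta$, hence transversally, so the nearby chords end near that point. By Theorem \ref{main}, $\partial\Omega$ is analytic at the far end of the limit chord, so this chord is shared. The claim follows, since $\mathbf{S}^{d-2}$ is connected.

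Call two points of $Q_1$ equivalent if a chain of model chords joins them. The isometries preserving the cooriented pair are transitive on $Q_1$ and permute the classes. By Lemma \ref{rank} some class has an interior point. So all classes are open, and there is only one. Hence $Q_1\cup Q_2\subset\partial\Omega$, and all model chords are shared.

If $\Omega$ is bounded, then $Q_1,Q_2$ are concentric spheres, because the other candidates are noncompact or, in $\mathbf{S}^d$, contain antipodal points. Along a geodesic $\sn r\cos\theta$ is constant, where $r$ is the distance to the center and $\theta$ is the angle with the sphere of radius $r$. So equal angles force $Q_1=Q_2$. For an unbounded domain in $\mathbf{R}^d$, there are also the cases of two parallel hyperplanes and of a cylinder. In every case $Q_1\cup Q_2$ bounds a convex domain $D$ containing the initial chord. Since $\Omega$ is connected, $\Omega\subset D$.

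It remains to see that $\partial\Omega$ has no points in $D$. A slab or a solid cylinder is filled by its model chords, so there this is clear. If $D$ is a ball and $\partial\Omega\cap D\neq\emptyset$, we are in case (a). Take a point of $\partial\Omega\cap D$ farthest from the center. A chord leaving it at the angle $\delta$ ends on $\partial D$, again at the angle $\delta$. But every chord leaving $\partial D$ at this angle is shared, and so returns to $\partial D$. This contradiction shows that $\Omega=D$. \qed

\end{document}
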